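\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bott}{Bott}

\begin{document}

\title[The Exel-Loring formula for surface groups]{A short proof of the
Exel-Loring formula for surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carri\'on and Dadarlat computed the trace of the $K$-theory class that
a quasi-representation of a surface group in a tracial $C^*$-algebra
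assigns to the fundamental class of the surface. The answer is the trace
of the logarithm of a product of commutators. Their proof uses an index
theorem for quasi-representations, Chern-Weil theory for Hilbert module
bundles, and a computation in an explicit triangulation.

We give a short proof that uses none of these. Over a von Neumann algebra
the generators have logarithms, and the formula follows from Bott
periodicity and the fact that these logarithms cancel in pairs around the
$2$-cell of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Two almost commuting unitary matrices $u$ and $v$ determine an
approximately multiplicative map on $\Z^2$, which sends the Bott element
of $K_0(C^*(\Z^2))$ to an integer. Exel and Loring \cite{EL91} identified
this integer with a winding number, which Exel \cite{Exe93} expressed
through the trace of $\log(uvu^{-1}v^{-1})$. Dadarlat \cite{Dad12}
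extended the formula to matrix-valued quasi-representations of the
fundamental group $\Gamma_g$ of a closed oriented surface $\Sigma_g$.
Carri\'on and Dadarlat \cite{CD13} then proved it for
quasi-representations $\pi$ of $\Gamma_g$ in any unital $C^*$-algebra $A$
with a trace $\tau$:
\[
  \tau\big(\pi_\sharp(\mu[\Sigma_g])\big)
  =\frac{1}{2\pi i}\,\tau\bigg(\log\prod_{i=1}^g
  [\pi(\alpha_i),\pi(\beta_i)]\bigg).
\]
Here $\alpha_i,\beta_i$ are the standard generators and $\mu$ is the
$\ell^1$-assembly map. Theorem~\ref{thm:main} gives the precise statement.

The proof in \cite{CD13} has three stages. The index theorem of
\cite{Dad12} turns the left side into a Chern number of an almost flat
bundle of Hilbert $A$-modules. The Chern-Weil theory of \cite{Sch05}
turns that number into a sum over the triangles of a triangulation. The
sum is then evaluated on a particular triangulation of the $4g$-gon.
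Dadarlat \cite{Dad22} later deduced from this result a formula for
two-dimensional homology classes of arbitrary groups, which is in turn
used in \cite{DG25a,DG25b}. In genus one, Hua and Lin
\cite[Theorem~3.7]{HL15} have a different proof, based on the soft torus.

The argument given here works in every genus and needs only the cell
structure of $\Sigma_g$ with a single $2$-cell. Neither side of the
formula changes when $A$ is replaced by its bidual, where all unitaries
have logarithms of bounded norm. A sequence of increasingly multiplicative
quasi-representations therefore defines a true representation in which
the generators are exponentials. Their logarithms trivialize the
associated flat bundle over the $1$-skeleton, so the index of the bundle
corresponds under Bott periodicity to a product of one-parameter groups.
For an individual quasi-representation this product is not quite a loop.
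Closing it takes one more factor, whose exponent is the logarithm in the
formula. All the other exponents cancel in pairs.

The ingredients have precedents. Describing a flat bundle over a surface
by commutators of paths goes back to Milnor \cite{Mil58}, and a related
description of the assembly map in degree two, through algebraic
$K$-theory, is due to Matthey and Oyono-Oyono \cite{MO02}. The passage
from a sequence of almost flat objects to a flat one over a quotient
algebra was used by Hanke and Schick \cite{HS06}. The trace computation
is that of de la Harpe and Skandalis \cite{HS84}. Their determinant also
appears in \cite{CD13}, and Dadarlat and Glebe \cite{DG25a} apply it to
sequence algebras. Enlarging the coefficients to a von Neumann algebra to
make the unitary group connected is a familiar device; see for instance
\cite{AAS14}. Our contribution is to combine these into a direct proof.

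Section~\ref{sec:main} states the theorem and the three standard facts
that we quote. Section~\ref{sec:bundle} finds the loop attached to a flat
bundle, and Section~\ref{sec:det} contains the trace computation. The
theorem is proved in Section~\ref{sec:proof}.

\section{The main result}\label{sec:main}

A \emph{trace} on a unital $C^*$-algebra $A$ will mean a bounded linear
functional $\tau$ with $\tau(xy)=\tau(yx)$. We extend it to matrices by
summing over the diagonal, and also write $\tau$ for the induced map on
$K_0(A)$. We put $[x,y]=xyx^{-1}y^{-1}$. For $\|w-1\|<1$, the element
$\log w$ is defined by the usual power series.

\begin{definition}
Let $\cF$ be a finite subset of a countable group $G$, and let
$\epsilon>0$. A map $\pi\colon G\to U(A)$ with $\pi(1)=1$ is an
\emph{$(\cF,\epsilon)$-representation} if
\[
  \|\pi(st)-\pi(s)\pi(t)\|<\epsilon \quad\text{and}\quad
  \|\pi(s^{-1})-\pi(s)^*\|<\epsilon \qquad (s,t\in\cF).
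\]
\end{definition}

\subsection{Pushing forward idempotents}
Such a map extends to a linear contraction $\ell^1(G)\to A$, which we
apply to matrices entrywise. Let $\chi$ be the indicator function of the
half-plane $\operatorname{Re}z>1/2$. If $x\in M_k(A)$ and
$\|x^2-x\|<1/4$, holomorphic functional calculus gives the idempotent
\begin{equation}\label{eq:chi}
  \chi(x)=\tfrac12+\big(x-\tfrac12\big)\big(1+4(x^2-x)\big)^{-1/2}.
\end{equation}
For an idempotent $q\in M_k(\ell^1(G))$ with
$\|\pi(q)^2-\pi(q)\|<1/4$, one sets
$\pi_\sharp(q)=[\chi(\pi(q))]\in K_0(A)$.

\subsection{The surface and the assembly map}\label{subsec:facts}
Fix $g\geq1$. Let $\Gamma=\Gamma_g$ be the group with generating set
$S=\{\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\}$ and the single relator
$\prod_{i=1}^g[\alpha_i,\beta_i]$. Spell out the inverse of the relator as
\begin{equation}\label{eq:word}
  [\beta_g,\alpha_g]\cdots[\beta_1,\alpha_1]
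  =s_1^{\nu_1}\cdots s_{4g}^{\nu_{4g}},
  \qquad s_j\in S,\quad \nu_j=\pm1 .
\end{equation}
Each generator occurs once with each exponent.

The surface $\Sigma=\Sigma_g$ is obtained by attaching the closed unit
disc $D\subset\C$ to a wedge $W$ of $2g$ oriented circles labeled by $S$.
We choose the characteristic map $\phi\colon D\to\Sigma$ so that the loop
$t\mapsto\phi(e^{2\pi it})$, $0\le t\le1$, reads the word
\eqref{eq:word}, and we give $\Sigma$ the orientation of $D$. The group
$\Gamma=\pi_1(\Sigma)$ acts on the left on the universal cover
$\widetilde\Sigma$. Let $[\Sigma]\in K_0(\Sigma)=KK(C(\Sigma),\C)$ be the
fundamental class, and let $\mu\colon K_0(\Sigma)\to K_0(\ell^1(\Gamma))$
be Lafforgue's assembly map \cite{Laf02}.

Let $B$ be a unital $C^*$-algebra. A bundle $E$ of finitely generated
projective right $B$-modules over $\Sigma$ has a class in
$K_0(C(\Sigma)\otimes B)$. We denote its Kasparov product with $[\Sigma]$
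by $\langle E,[\Sigma]\rangle\in K_0(B)$. We use the following facts. The
first two just describe $\mu$ and $[\Sigma]$.

\begin{enumerate}
\item[(A)] \emph{Assembly.} For a homomorphism
$\rho\colon\Gamma\to U(B)$, let $E_\rho=\widetilde\Sigma\times_\Gamma B$
be the quotient of $\widetilde\Sigma\times B$ by
$(x,b)\sim(\gamma x,\rho(\gamma)b)$. Then
\[
  \rho_*(\mu[\Sigma])=\langle E_\rho,[\Sigma]\rangle .
\]
Indeed, $\mu$ followed by $K_0(\ell^1(\Gamma))\to K_0(C^*(\Gamma))$ is
Kasparov's assembly map, which is the product with the Mishchenko line
bundle $\widetilde\Sigma\times_\Gamma C^*(\Gamma)$
\cite{Kas88,Laf02,Lan15}. The product is natural in the coefficient
algebra.

\item[(B)] \emph{The fundamental class.} For a complex line bundle $L$ on
$\Sigma$ we have $\langle L,[\Sigma]\rangle=\deg L$. This is the
Riemann-Roch formula, since $[\Sigma]$ is the Dolbeault class plus $g-1$
times the class of a point \cite[Lemma~7.9]{BMV05}. By compatibility with
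external products,
$\langle L\otimes pB^k,[\Sigma]\rangle=(\deg L)[p]$ for every idempotent
$p\in M_k(B)$.

\item[(C)] \emph{Bott periodicity} \cite[Theorem~9.2.1]{Bla98}. The map
\[
  \Bott\colon K_0(B)\to\pi_1(\GL_\infty(B)):=\varinjlim_k\pi_1(\GL_k(B)),
  \qquad [p]\mapsto[t\mapsto e^{2\pi itp}],
\]
is an isomorphism. Loops are parametrized by $[0,1]$ and based at $1$.
Both pointwise product and block sum induce the group operation.
\end{enumerate}

\subsection{Statement of the main result}

\begin{theorem}[Carri\'on-Dadarlat \cite{CD13}]\label{thm:main}
Let $g\ge1$, and write $\mu[\Sigma_g]=[q_0]-[q_1]$ with $q_0,q_1$
idempotent matrices over $\ell^1(\Gamma_g)$. There are a finite set
$\cF_0\subset\Gamma_g$ and $\epsilon_0>0$ with the following property.
For every finite set $\cF\supseteq\cF_0$, every $0<\epsilon<\epsilon_0$,
every unital $C^*$-algebra $A$ with a trace $\tau$, and every
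$(\cF,\epsilon)$-representation $\pi\colon\Gamma_g\to U(A)$, both sides of
\begin{equation}\label{eq:main}
  \tau\big(\pi_\sharp(q_0)-\pi_\sharp(q_1)\big)
  =\frac{1}{2\pi i}\,\tau\bigg(\log\prod_{i=1}^g
  [\pi(\alpha_i),\pi(\beta_i)]\bigg)
\end{equation}
are defined, and they are equal.
\end{theorem}

\begin{remark}
Reversing the orientation of $\Sigma_g$ changes the sign of
$[\Sigma_g]$. We have chosen the orientation for which the formula holds
as printed in \cite{CD13}. If the boundary of the $2$-cell, read
counterclockwise, spells the relator instead of its inverse, then the
right side of \eqref{eq:main} acquires a minus sign. This agrees with the
sign correction recorded in \cite[Remark~2.7]{Dad22}.
\end{remark}

\section{The loop of a flat bundle}\label{sec:bundle}

In this section $B$ is any unital $C^*$-algebra. For a loop $\lambda$ in
$\GL_k(B)$, let $E(\lambda)$ be the bundle over $\Sigma$ obtained by
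clutching $W\times B^k$ and $D\times B^k$ along
\[
  \big(\phi(e^{2\pi it}),\,b\big)\sim\big(e^{2\pi it},\,\lambda(t)b\big).
\]

\begin{lemma}\label{lem:clutch}
We have $\Bott\langle E(\lambda),[\Sigma]\rangle=[\lambda]$.
\end{lemma}

\begin{proof}
Homotopic loops give isomorphic bundles, and block sums give direct sums.
The constant loop gives a trivial bundle, which pairs to zero by (B).
Hence $[\lambda]\mapsto\langle E(\lambda),[\Sigma]\rangle$ is a
homomorphism $I\colon\pi_1(\GL_\infty(B))\to K_0(B)$.

Let $L$ be the complex line bundle clutched by the scalar loop
$e^{2\pi it}$. It has a section equal to $1$ over $W$ and to
$z\mapsto z$ over $D$, so $\deg L=1$. For an idempotent $p\in M_k(B)$,
the loop $e^{2\pi itp}=e^{2\pi it}p+(1-p)$ clutches the direct sum of
$L\otimes pB^k$ and the trivial bundle with fiber $(1-p)B^k$. Thus
$I(\Bott[p])=[p]$ by (B), and $I=\Bott^{-1}$ by (C).
\end{proof}

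\begin{proposition}\label{prop:loop}
Let $\rho\colon\Gamma\to U(B)$ be a homomorphism. Suppose that
$\rho(s)=e^{a_s}$ with $a_s\in B$ for each $s\in S$, and put
$c_j=\nu_ja_{s_j}$. Then
\[
  \Bott\big(\rho_*(\mu[\Sigma])\big)
  =\big[t\mapsto e^{tc_1}\cdots e^{tc_{4g}}\big].
\]
\end{proposition}

\begin{proof}
The preimage $\widetilde W\subset\widetilde\Sigma$ of $W$ is the Cayley
graph of $\Gamma$, with an edge from $\gamma$ to $\gamma s$ for each
$\gamma\in\Gamma$ and $s\in S$. Define
$f\colon\widetilde W\to\GL_1(B)$ on this edge by
$\theta\mapsto\rho(\gamma)e^{\theta a_s}$, $0\le\theta\le1$. Then $f$ is
continuous and $f(\gamma x)=\rho(\gamma)f(x)$. Therefore
$(x,b)\mapsto[x,f(x)b]$ descends to a trivialization
$W\times B\to E_\rho|_W$.

Let $\tilde\phi\colon D\to\widetilde\Sigma$ be the lift of $\phi$ that
sends $1$ to the identity vertex. The map
$(z,b)\mapsto[\tilde\phi(z),b]$ trivializes $\phi^*E_\rho$. Comparing the
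two trivializations on $\partial D$ gives
\[
  E_\rho\cong E(\lambda),\qquad
  \lambda(t)=f\big(\tilde\phi(e^{2\pi it})\big).
\]

While $\partial D$ runs through the $j$th letter of \eqref{eq:word}, the
loop $\lambda$ runs through $e^{c_1}\cdots e^{c_{j-1}}e^{\theta c_j}$,
$0\le\theta\le1$. This holds also when $\nu_j=-1$, because
$\rho(\gamma s^{-1})e^{(1-\theta)a_s}=\rho(\gamma)e^{-\theta a_s}$. So
\[
  \lambda(t)=e^{\theta_1(t)c_1}\cdots e^{\theta_{4g}(t)c_{4g}}
\]
for continuous functions $\theta_j\colon[0,1]\to[0,1]$ that fix $0$ and
$1$. Deforming each $\theta_j$ linearly to the identity function gives a
based homotopy to the loop in the statement. Now apply (A) and
Lemma~\ref{lem:clutch}.
\end{proof}

\section{The determinant}\label{sec:det}

The following computation is all we need from the theory of the de la
Harpe-Skandalis determinant \cite{HS84}.

\begin{lemma}\label{lem:det}
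Let $A$ be a unital $C^*$-algebra with a trace $\tau$. If
$y_1,\dots,y_m\colon[0,1]\to M_k(A)$ are $C^1$ paths with
$e^{y_1(t)}\cdots e^{y_m(t)}=1$ for all $t$, then $\sum_j\tau(y_j(t))$ is
independent of $t$.
\end{lemma}

\begin{proof}
For a $C^1$ path $\xi$ of invertibles, put
$\delta(\xi)=\tau(\xi'\xi^{-1})$. The trace property gives
$\delta(\xi\eta)=\delta(\xi)+\delta(\eta)$. It also gives
$\tau((y^n)'e^{-y})=n\,\tau(y'y^{n-1}e^{-y})$, so summing the exponential
series yields $\delta(e^y)=\tau(y')$. Hence
$\sum_j\tau(y_j')=\delta(1)=0$.
\end{proof}

Now let $(A_n,\tau_n)$ be a sequence of unital $C^*$-algebras with
traces, and put
\begin{equation}\label{eq:PB}
  P=\prod_nA_n,\qquad B=P\Big/\bigoplus_nA_n .
\end{equation}
Thus $P$ consists of the bounded sequences, and $B$ is its quotient by
the sequences tending to zero. For $x=(x_n)\in M_k(P)$, we write $\bar x$
for its image in $M_k(B)$. Recall that $\|\bar x\|=\limsup_n\|x_n\|$.

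\begin{lemma}\label{lem:seq}
Let $x_1,\dots,x_m\in M_k(P)$, and suppose that
$z(t)=e^{tx_1}\cdots e^{tx_m}$ satisfies $z(1)=1$. If the loop $\bar z$ is
null-homotopic in $\GL_k(B)$, then $\sum_j\tau_n(x_{j,n})=0$ for all
large $n$.
\end{lemma}

\begin{proof}
The loop $\bar z^{-1}$ lies in the identity component of the invertible
group of $C(\T,M_k(B))$, so it is a finite product of exponentials.
Approximate the exponents by trigonometric polynomials and lift the
coefficients to $M_k(P)$. This gives smooth paths $y_1,\dots,y_l$ in
$M_k(P)$, with $y_j(0)=y_j(1)$, such that $v=z\,e^{y_1}\cdots e^{y_l}$
satisfies $\|\bar v(t)-1\|<1/2$ for all $t$.

Since $v$ is continuous, the paths $v_n$ are equicontinuous. Hence
$\sup_t\|v_n(t)-1\|<1$ for all large $n$. For these $n$ we have
\[
  e^{tx_{1,n}}\cdots e^{tx_{m,n}}\;
  e^{y_{1,n}(t)}\cdots e^{y_{l,n}(t)}\;e^{-\log v_n(t)}=1 .
\]
Each of the last $l+1$ exponents takes the same value at $t=0$ and $t=1$.
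Lemma~\ref{lem:det} now gives the conclusion.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem is false, and let
$\cF_1\subset\cF_2\subset\cdots$ be finite sets with union $\Gamma$. Then
there are unital $C^*$-algebras $A_n$ with traces $\tau_n$, and
$(\cF_n,1/n)$-representations $\pi_n\colon\Gamma\to U(A_n)$, for each of
which \eqref{eq:main} is undefined or false.

We may assume that each $A_n$ is a von Neumann algebra. Indeed, $\tau_n$
extends to a weak$^*$ continuous functional on $A_n^{**}$, which is a
trace because multiplication is separately weak$^*$ continuous. The
inclusion $A_n\subset A_n^{**}$ changes neither side of \eqref{eq:main}.
Borel functional calculus now provides $a_{s,n}\in A_n$ with
\[
  \pi_n(s)=e^{a_{s,n}},\qquad \|a_{s,n}\|\le4\qquad(s\in S).
\]

Define $P$ and $B$ by \eqref{eq:PB}. The sequence $(\pi_n)$ induces a
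homomorphism $\rho\colon\Gamma\to U(B)$. By linearity and continuity,
$\rho(x)$ is the class of $(\pi_n(x))_n$ for every $x\in\ell^1(\Gamma)$.
We have $a_s=(a_{s,n})_n\in P$ and $\rho(s)=e^{\bar a_s}$. Put
$c_j=\nu_ja_{s_j}$ and $w_n=\prod_{i=1}^g[\pi_n(\alpha_i),\pi_n(\beta_i)]$.
With $w=(w_n)_n$, the word \eqref{eq:word} shows that
\begin{equation}\label{eq:cancel}
  e^{c_1}\cdots e^{c_{4g}}=w^{-1}
  \qquad\text{and}\qquad c_1+\dots+c_{4g}=0 .
\end{equation}

Since $\rho$ is a homomorphism, $\|w_n-1\|\to0$ and
$\|\pi_n(q_r)^2-\pi_n(q_r)\|\to0$ for $r=0,1$. After discarding finitely
many $n$, we may therefore define
\[
  b=(\log w_n)_n,\qquad p_r=\big(\chi(\pi_n(q_r))\big)_n\quad(r=0,1).
\]
In particular, both sides of \eqref{eq:main} are defined. We have
$\bar b=0$, and \eqref{eq:chi} shows that $p_r$ is an idempotent matrix
over $P$ with $\bar p_r=\rho(q_r)$.

Pad $c_j$, $b$, $p_0$ and $p_1$ with zeros so that they all lie in one
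algebra $M_k(P)$, and consider
\[
  z(t)=e^{tc_1}\cdots e^{tc_{4g}}\;e^{tb}\;
       e^{-2\pi itp_0}\,e^{2\pi itp_1}.
\]
By \eqref{eq:cancel}, $z(1)=1$. By Proposition~\ref{prop:loop}, the class
of $\bar z$ in $\pi_1(\GL_\infty(B))$ is
\[
  \Bott\big(\rho_*(\mu[\Sigma])-[\rho(q_0)]+[\rho(q_1)]\big)=0 .
\]
After increasing $k$, the loop $\bar z$ is thus null-homotopic in
$\GL_k(B)$. Lemma~\ref{lem:seq} and the second identity in
\eqref{eq:cancel} give
\[
  \tau_n(\log w_n)-2\pi i\,\tau_n(p_{0,n})+2\pi i\,\tau_n(p_{1,n})=0
\]
for all large $n$. This is \eqref{eq:main} for $\pi_n$, a contradiction.
\end{proof}

\end{document}
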